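\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\wD}{\widetilde D}
\newcommand{\wX}{\widetilde X}
\newcommand{\wM}{\widetilde M}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
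\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\erf}{erf}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The optimal curvature bound in $l^1$-higher index theory]{The optimal scalar curvature bound in weighted $l^1$-higher index theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Xie and Yu proved a vanishing theorem for $l^1$-higher indices, and a higher Atiyah--Patodi--Singer formula for cyclic cocycles $\varphi$ of exponential growth, under the scalar curvature bound $\kappa>16(K_\Gamma+K_\varphi)^2/\tau^2$. Here $K_\Gamma$ and $K_\varphi$ are the growth rates of the group and of the cocycle. We show that the growth of the group can be dropped. If the boundary has odd dimension $n$, the index formula holds when $\kappa>(n-1)K_\varphi^2/\tau^2$, with the eta invariant written in terms of the Cayley transform, and the constant $n-1$ is optimal. For the Gaussian form of the eta invariant the optimal constant lies between $n-1$ and $n-\frac34$. In particular, positive scalar curvature alone does not make these eta invariants converge. We also give a finer bound in terms of the volume entropy and the bottom of the spectrum, which is attained by $\HH^{k+1}\times S^{n-k-1}$.
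\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a closed spin manifold of dimension $n\geqslant3$ with scalar curvature $\kappa$, and let $\wX$ be a Galois cover with finitely generated group $\Gamma$. If $\kappa>0$, the Dirac operator $\wD$ on $\wX$ is invertible on $L^2$. To pair its secondary invariants with cyclic cocycles of exponential growth, one needs the inverse to be summable against an exponential weight.

Fix a length function $\ell$ on $\Gamma$. For $K\geqslant0$, let $l^1_K(\Gamma)$ be the $l^1$-algebra with weight $e^{K\ell}$, and let $\|\cdot\|_{1,K}$ be the corresponding norm on invariant operators (see Section \ref{sec:alg}). Let $\tau$ be the supremum of all $t$ such that $t\ell(\gamma)-d(x,\gamma x)$ is bounded above in $\gamma$ for each $x\in\wX$. Points in different components have infinite distance. For a word length with exponential growth rate $K_\Gamma$, Wang, Xie and Yu \cite{WXY} work under the hypothesis
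\begin{equation}\label{eq:old}
\inf\kappa>16(K_\Gamma+K)^2/\tau^2 .
\end{equation}
They deduce that the index $\ind^\Gamma_{1,K}(D)\in K_n(l^1_K(\Gamma))$ vanishes. When $X$ is a boundary, they lift the higher index of the bounding manifold to $l^1_K(\Gamma)$ and prove a higher Atiyah--Patodi--Singer formula for cocycles of growth rate $K$.

\begin{question}
What is the weakest lower bound on $\kappa$ that can replace \eqref{eq:old}? Is $\kappa>0$ enough for all cocycles of exponential growth?
\end{question}

Let $h$ be the volume entropy of $\wX$, that is, the largest exponential growth rate of the volumes of its balls. Let $\lambda_0$ be the bottom of the spectrum of the Laplacian on $\wX$. Then $2\sqrt{\lambda_0}\leqslant h$ by \cite{Br}. Set $h_0=2\sqrt{\lambda_0}$ if $n\geqslant5$, and $h_0=0$ if $n\leqslant4$. For $\theta\geqslant0$ we define
\begin{equation}\label{eq:Lambda}
\Lambda(\theta)=\max_{h_0\leqslant H\leqslant h}Q(\theta,H),\qquad
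Q(\theta,H)=\frac{4(\theta+H)\big((n-2)\theta-H\big)}{n-1}.
\end{equation}
Since $Q(\theta,H)=(n-1)\theta^2-\frac4{n-1}\big(H-\frac{n-3}2\theta\big)^2$, we have
\[
\Lambda(\theta)\leqslant(n-1)\theta^2\quad\text{for every group }\Gamma .
\]
We also use the larger quantity
\[
\Lambda^G(\theta)=\min\Big\{\frac{4n(n-1)}{4n-1}\,\theta^2,\ \frac{n-1}{n}(2\theta+h)^2\Big\}\leqslant\Big(n-\frac34\Big)\theta^2 .
\]
For a word length, $h\leqslant K_\Gamma/\tau$. Hence both $\Lambda(K/\tau)$ and $\Lambda^G(K/\tau)$ are at most a quarter of the right side of \eqref{eq:old}.

\begin{theorem}\label{thm:closed}
If $\inf\kappa>\Lambda(K/\tau)$, then $\wD$ is invertible, $\|(\wD-is)^{-1}\|_{1,K}<\infty$ for all $s\in\R$, and $\|\sgn(\wD)\|_{1,K}<\infty$. Moreover, $\ind^\Gamma_{1,K}(D)=0$ in $K_n(l^1_K(\Gamma))$.
\end{theorem}

For $K=0$ and $n\geqslant5$ the hypothesis reads $\inf\kappa>-\frac{16}{n-1}\lambda_0$. So it allows negative scalar curvature on nonamenable covers.

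We now turn to manifolds with boundary. A cyclic $2m$-cocycle $\varphi$ of $\Gamma$ is \emph{delocalized} if it vanishes whenever $\gamma_0\cdots\gamma_{2m}=e$. Its growth rate $K_\varphi$ is the infimum of all $K\geqslant0$ with $|\varphi(\gamma_0,\dots,\gamma_{2m})|\leqslant Ce^{K\sum\ell(\gamma_i)}$. For $K>K_\varphi$ it defines a homomorphism $\ch_\varphi$ on $K_0(l^1_K(\Gamma))$, given by $\ch_\varphi(p)=\frac{(2m)!}{m!}\varphi\#\tr(p^{\otimes 2m+1})$. For $n$ odd, the delocalized higher eta invariant \cite{CWXY} is
\begin{equation}\label{eq:eta}
\eta_\varphi(\wD)=\frac{m!}{\pi i}\int_0^\infty\varphi\#\tr\Big(\dot u_tu_t^{-1}\otimes\big((u_t-1)\otimes(u_t^{-1}-1)\big)^{\otimes m}\Big)dt,
\end{equation}
where $u_t=e^{2\pi if(t\wD)}$. Two choices of $f$ occur in \cite{WXY}:
\[
f^G(x)=\tfrac12+\tfrac12\erf x,\qquad f^C(x)=\tfrac12+\tfrac1\pi\arctan x .
\]
We write $\eta^G_\varphi$ and $\eta^C_\varphi$ for the two integrals. The first is the Gaussian form, which for $m=0$ is Lott's delocalized eta invariant \cite{Lo2}. In the second, $u_t=(t\wD-i)(t\wD+i)^{-1}$ is the Cayley transform. It corresponds to the periodic version of Lott's higher eta invariant \cite{Lo1}; see \cite[Section 5.1]{WXY}. Our parameter $t$ is the reciprocal of the one in \cite{WXY}, and our sign convention for the boundary operator is fixed in Section \ref{sec:index}. We say that \eqref{eq:eta} \emph{converges absolutely} if the integral and the sum over $\Gamma^{2m+1}$ in $\varphi\#\tr$ jointly converge absolutely.

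\begin{theorem}\label{thm:aps}
Let $M$ be a compact spin manifold of even dimension $n+1\geqslant4$, whose metric is a product near $X=\partial M$. Let $\wM$ be a Galois $\Gamma$-cover, and let $\kappa,\tau,h,\lambda_0$ refer to $\wX=\partial\wM$.
\begin{enumerate}
\item If $\inf\kappa>\Lambda(K/\tau)$, then the higher index $\ind^\Gamma(D)\in K_0(C^*_r(\Gamma))$ has a natural preimage $\ind^\Gamma_{1,K}(D)\in K_0(l^1_K(\Gamma))$.
\item Let $\varphi$ be a delocalized cyclic $2m$-cocycle. If $\inf\kappa>\Lambda(K_\varphi/\tau)$, in particular if
\[
\inf\kappa>(n-1)K_\varphi^2/\tau^2,
\]
then $\eta_\varphi^C(\wD_\partial)$ converges absolutely. For all $K>K_\varphi$ close to $K_\varphi$,
\[
\ch_\varphi\big(\ind^\Gamma_{1,K}(D)\big)=-\tfrac12\eta^C_\varphi(\wD_\partial).
\]
\item If $\inf\kappa>\Lambda^G(K_\varphi/\tau)$, then $\eta^G_\varphi(\wD_\partial)$ also converges absolutely, and it equals $\eta^C_\varphi(\wD_\partial)$.
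\end{enumerate}
\end{theorem}

For cocycles of subexponential growth, $\kappa>0$ therefore suffices for every group. For cocycles of exponential growth it does not, and the bound $\Lambda$ cannot be lowered.

\begin{theorem}\label{thm:sharp}
Let $k$ be an integer with $0\leqslant k\leqslant\frac{n-1}2$, and with $k=0$ if $n\leqslant4$. Put $\theta_k=\frac{n-1}2-k$. There are a closed spin manifold $(X,g_0)$ with universal cover $\HH^{k+1}\times S^{n-k-1}$, and a length function on $\Gamma=\pi_1(X)$, with $\tau=1$, $h=2\sqrt{\lambda_0}=k$ and $\kappa\equiv\Lambda(\theta_k)$, such that the following hold.
\begin{enumerate}
\item $\wD$ is invertible, but $\|\wD^{-1}\|_{1,\theta_k}=\infty$.
\item Suppose that $n$ is odd and $k\leqslant\frac{n-3}2$. Then $X$ bounds a spin manifold with the same fundamental group, and it carries metrics $g_\delta$ converging smoothly to $g_0$ as $\delta\to0$ with this property. For each small $\delta>0$ and each $K>\theta_k$, there is a delocalized $0$-cocycle with $K_\varphi\leqslant K$ for which $\eta^G_\varphi$ diverges, and there is one for which $\eta^C_\varphi$ does not converge absolutely.
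\end{enumerate}
\end{theorem}

For $k=\frac{n-3}2$ we have $\theta_k=1$ and $\kappa=n-1$. So the constant $n-1$ in Theorem \ref{thm:aps}(2) is optimal for every odd $n\geqslant3$. It remains optimal among word lengths.

Let us compare with earlier work. Ma, Wang, Xie, Yu and Zhu \cite[Theorem 1.3]{M2} recently proved that $\kappa>0$ forces the Dirac class to vanish in $KO^\Gamma_n(\underline E\Gamma)$. The last assertion of Theorem \ref{thm:closed} is therefore already known when $\kappa>0$. Their theorem does not address the decay of $\wD^{-1}$ or the convergence of \eqref{eq:eta}. For the latter, with arbitrary groups and cocycles of exponential growth, the previous results that we know of are those of \cite{CWXY,WXY}, which involve $K_\Gamma$. Heat kernel estimates under positive scalar curvature are applied to simplicial norms in \cite{M1}.

Our main tool is the refined Kato inequality \cite{CGH}, whose $L^2$ form gives the bounds on $\lambda_0$ in \cite{Da,WZ}. On $L^1$ the ordinary Kato inequality leaves no gradient term. The refined one leaves a gradient term, which absorbs the weight whatever the growth of the group. The new point is a version for complex eigenvalues, obtained by adding suitable currents of the spinor. The $L^p$-spectrum of the Dirac operator on the models $\HH^{k+1}\times S^{n-k-1}$ was computed by Ammann and Gro\ss e \cite{AG}. Our proof of the index formula extends delocalized cocycles to pseudolocal operators, an idea used by Piazza, Schick and Zenobi \cite{PSZ}. It needs no product formula.

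Some points are left open. We prove the index formula only for even-dimensional $M$, which is the case written out in \cite{WXY}. The optimal growth-free constant for $\eta^G_\varphi$ is only located between $n-1$ and $n-\frac34$. Theorem \ref{thm:sharp} concerns the analytic conclusions, and we do not claim that $\Lambda$ is optimal for the vanishing or lifting of $K$-theory classes.

In Section \ref{sec:closed} we prove the weighted estimates and Theorem \ref{thm:closed}. Section \ref{sec:aps} contains the proof of Theorem \ref{thm:aps}, and Section \ref{sec:sharp} that of Theorem \ref{thm:sharp}.

\section{Weighted $l^1$-estimates on closed spin manifolds}\label{sec:closed}

\subsection{Geometric Banach algebras}\label{sec:alg}
Let $\chi$ be a bounded real Borel function on $\wX$ with compact support and $\sum_\gamma\gamma(\chi)^2=1$. The characteristic function of a fundamental domain is an example. For a bounded $\Gamma$-invariant operator $T$ on $L^2$-spinors, put
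\[
T_\gamma=\chi T\gamma\chi,\qquad\|T\|_{1,K}=\sum_\gamma e^{K\ell(\gamma)}\|T_\gamma\| .
\]
We have $(ST)_\gamma=\sum_{\alpha\beta=\gamma}S_\alpha T_\beta$. So the operators with $\|T\|_{1,K}<\infty$ form a Banach algebra $\cM_K$. Different choices of $\chi$ give equivalent norms. We use three subalgebras.
\begin{itemize}
\item The ideal $\mathcal B_K$ consists of those $T$ whose blocks $T_\gamma$ are compact. Its $K$-theory is that of $l^1_K(\Gamma)$ \cite[Section 2]{WXY}.
\item The ideal $\cS_K$ is defined by the norm $\|T\|_{\tr,K}$, in which trace norms replace the operator norms.
\item The algebra $\cR_K$ consists of those $T$ with $\wD^iT\wD^j\in\cM_K$ for all $i,j\geqslant0$.
\end{itemize}
By elliptic regularity, elements of $\cR_K$ have smooth kernels. For smooth $\chi$, their blocks are of trace class between any two Sobolev spaces, with summable weighted trace norms. In particular $\cR_K\subset\cS_K$.

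If $\theta>K/\tau$ and $F\subset\wX$ is compact, the definition of $\tau$ gives
\begin{equation}\label{eq:length}
K\ell(\gamma)\leqslant\theta\, d(\gamma x,y)+C\qquad(x,y\in F).
\end{equation}
The wave operator $e^{i\xi\wD}$ has propagation at most $|\xi|$, and volume grows at most exponentially. Hence there is $S_0>0$, depending on $K$, with
\begin{equation}\label{eq:wave}
\|e^{i\xi\wD}\|_{1,K}\leqslant Ce^{S_0|\xi|/4}.
\end{equation}
By the Laplace transform, $(\wD-\lambda)^{-1}\in\cM_K$ whenever $|\Im\lambda|\geqslant S_0$.

\subsection{Refined Kato inequalities}
In this subsection, $\psi$ solves $\wD\psi=\lambda\psi$ on an open subset of $\wX$, where $\lambda=a+ib$. The letter $\eta$ denotes a real Lipschitz function with compact support in that set. Hermitian products are linear in the first variable.

Let $\cT_j\psi=\nabla_j\psi+\frac1ne_j\cdot\wD\psi$ be the twistor operator. Since $\sum e_j\cdot\cT_j\psi=0$, we have $|\cT_1\psi|^2\leqslant(n-1)\sum_{j\geqslant2}|\cT_j\psi|^2$. Hence $|\cT_v\psi|^2\leqslant\frac{n-1}n|\cT\psi|^2|v|^2$ for each real vector $v$. The Lichnerowicz formula gives $\sum\nabla_j\cT_j\psi=(\frac\kappa4-\frac{n-1}n\lambda^2)\psi$. Also $\sum\langle\cT_j\psi,\nabla_j\psi\rangle=|\cT\psi|^2$.

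For $\epsilon>0$ put $u=(|\psi|^2+\epsilon^2)^{1/2}$. Define real vector fields $V_1,V_2,J$ by
\[
\langle\cT_j\psi,\psi\rangle=u^2(V_1+iV_2)_j,\qquad\langle e_j\cdot\psi,\psi\rangle=iu^2J_j .
\]
Then $|J|\leqslant1$, and the formulas above give
\begin{gather}
\nabla\log u=V_1+\tfrac bnJ,\qquad
\langle V_1,v\rangle^2+\langle V_2,v\rangle^2\leqslant\tfrac{n-1}n\,u^{-2}|\cT\psi|^2|v|^2,\label{eq:kato}\\
\begin{aligned}
\dv(u^2V_1)&=|\cT\psi|^2+\big(\tfrac\kappa4+\tfrac{n-1}n(b^2-a^2)\big)|\psi|^2,\\
\dv(u^2V_2)&=-\tfrac{2(n-1)}nab|\psi|^2,\qquad\dv(u^2J)=2b|\psi|^2.
\end{aligned}\label{eq:div}
\end{gather}

\begin{lemma}\label{lem:kato}
Let $1\leqslant p\leqslant2$, and suppose that $a=\vartheta b$ with $|\vartheta|\leqslant1$. Put
\[
c=p-\frac{n-2}{n-1}-\frac{(2-p)^2\vartheta^2}{4n(n-1)}>0 .
\]
Then $\displaystyle\frac c4\int\kappa\,\eta^2|\psi|^p\leqslant\int|\nabla\eta|^2|\psi|^p$.
\end{lemma}
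\begin{proof}
Set
\[
q=p+\frac2{n-1},\qquad\alpha=\frac{2-p}{nq},\qquad Y=V_1-\alpha\Big(bJ+\frac{n}{n-1}\vartheta V_2\Big).
\]
We have $0\leqslant\alpha\leqslant\frac{n-1}{n(n+1)}$. By \eqref{eq:div},
\[
\dv(u^2Y)=|\cT\psi|^2+\Big(\frac\kappa4+\big(\tfrac{n-1}n-2\alpha\big)(b^2-a^2)\Big)|\psi|^2\geqslant|\cT\psi|^2+\frac\kappa4|\psi|^2 .
\]
Eliminating $J$ from the first identity in \eqref{eq:kato} gives
\[
(2-p)\nabla\log u=Z-qY,\qquad Z=\frac{2n}{n-1}V_1-\frac{(2-p)\vartheta}{n-1}V_2 .
\]
The inequality in \eqref{eq:kato} and the Cauchy--Schwarz inequality give
\[
\langle Z,Y\rangle\leqslant\frac{|\cT\psi|^2}{u^2}+\Big(\frac n{n-1}+\frac{(2-p)^2\vartheta^2}{4n(n-1)}\Big)|Y|^2 .
\]
Therefore
\[
\dv(u^pY)=u^{p-2}\dv(u^2Y)-u^p\langle Z-qY,Y\rangle\geqslant c\,u^p|Y|^2+\frac\kappa4u^{p-2}|\psi|^2 .
\]
Multiply by $\eta^2$ and integrate by parts. Then use $2|\eta||\nabla\eta||Y|\leqslant c\eta^2|Y|^2+c^{-1}|\nabla\eta|^2$, and let $\epsilon\to0$.
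\end{proof}

The next lemma brings in the bottom of the spectrum.

\begin{lemma}\label{lem:bottom}
Let $n\geqslant5$, $a=0$ and $0<r\leqslant\frac2{n-1}$. Put $s=\frac{n-3}{2(n-1)r(1-r)}$ and $t=\frac1{n-1}-r^2s$. Then $t\geqslant0$, and
\[
\int\Big(\frac\kappa4+4t\lambda_0\Big)\eta^2|\psi|\leqslant4(s+t)\int|\nabla\eta|^2|\psi| .
\]
\end{lemma}
\begin{proof}
The inequality $t\geqslant0$ is equivalent to $r\leqslant\frac2{n-1}$. Since $t+r^2s=\frac1{n-1}$ and $2t+2rs=1$, any two vectors $U,\omega$ satisfy
\begin{equation}\label{eq:square}
\frac{|U|^2}{n-1}+\langle U,\omega\rangle=t|U+\omega|^2+s|rU+\omega|^2-(s+t)|\omega|^2 .
\end{equation}
Take $U=\nabla\log u$, and $\omega=2\nabla\eta/\eta$ on the set where $\eta\neq0$. By \eqref{eq:kato}, $u^{-2}|\cT\psi|^2\geqslant\frac n{n-1}|U-\frac bnJ|^2$. So \eqref{eq:div} gives, up to errors $O(\epsilon)$,
\begin{align*}
\dv(uU)&\geqslant u\Big(\frac{|U|^2}{n-1}-\frac{2b}{n-1}\langle U,J\rangle+b^2+\frac\kappa4\Big),\\
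\dv(uJ)&=u\big(2b-\langle U,J\rangle\big).
\end{align*}
Write $I[f]=\int f\eta^2u$. Integrating both lines against $\eta^2$ gives, again up to $O(\epsilon)$,
\begin{gather}
I\Big[\frac{|U|^2}{n-1}+\langle U,\omega\rangle+b^2+\frac\kappa4\Big]\leqslant\frac{2b}{n-1}I[\langle U,J\rangle],\label{eq:first}\\
I[\langle U-\omega,J\rangle]=2b\,I[1].\notag
\end{gather}
Put $W=rU+\omega$, so that $(1+r)U=(U-\omega)+W$. The right side of \eqref{eq:first} is then at most
\[
\frac{I\big[4b^2+2|b||W|\big]}{(n-1)(1+r)}\leqslant\frac{I\big[(4+r)b^2+r^{-1}|W|^2\big]}{(n-1)(1+r)}\leqslant I\big[b^2+s|W|^2\big].
\]
The last step uses $n\geqslant5$. Together with \eqref{eq:square}, this gives
\[
I\big[t|U+\omega|^2+\kappa/4\big]\leqslant(s+t)I[|\omega|^2]+O(\epsilon).
\]
Finally, $I[|U+\omega|^2]=4\int|\nabla(\eta\sqrt u)|^2\geqslant4\lambda_0I[1]$ and $I[|\omega|^2]=4\int|\nabla\eta|^2u$. Let $\epsilon\to0$.
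\end{proof}

\subsection{$l^1$-norm inequalities for the resolvent}

\begin{proposition}\label{prop:res}
If $\inf\kappa>\Lambda(K/\tau)$, let $\Omega=i\R$. If $\inf\kappa>\Lambda^G(K/\tau)$, we may instead let $\Omega=\{|\Re\lambda|\leqslant|\Im\lambda|\}$. In both cases, $R_\lambda=(\wD-\lambda)^{-1}$ exists and lies in $\cM_K$ for all $\lambda\in\Omega$.
\end{proposition}
\begin{proof}
Put $\kappa_0=\inf\kappa$. Choose $\theta>K/\tau$ such that the hypothesis still holds with $\theta$ in place of $K/\tau$. Since $Q(\theta,H)\geqslant-\frac4{n-1}H^2$, we have $\kappa_0>-4\lambda_0$. The Lichnerowicz formula and the ordinary Kato inequality give $\wD^2\geqslant\lambda_0+\kappa_0/4>0$. So $R_\lambda$ exists on $L^2$ for all $\lambda\in\Omega$.

\emph{Step 1.} We find $p\in[1,2]$ and $\mu$ such that, for all $\lambda\in\Omega$ and all $\psi,\eta$ as above,
\begin{equation}\label{eq:cacc}
\mu\int\eta^2|\psi|^p\leqslant\int|\nabla\eta|^2|\psi|^p,\qquad4\mu>\big(p\theta+(p-1)h\big)^2 .
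\end{equation}
Under the second hypothesis, use Lemma \ref{lem:kato} with $p=1$ and $c\geqslant\frac{4n-1}{4n(n-1)}$, or with $p=2$ and $c=\frac n{n-1}$. Under the first hypothesis we have $\vartheta=0$, and there are three cases.

If $h_0\leqslant\frac{n-3}2\theta\leqslant h$, then $\kappa_0>(n-1)\theta^2$. Use Lemma \ref{lem:kato} with $p=1$.

If $h<\frac{n-3}2\theta$, use Lemma \ref{lem:kato} with $p=\frac{n-2}{n-1}+c$, where $c=\frac{(n-2)\theta-h}{(n-1)(\theta+h)}$. Then $1<p<2$ and $p\theta+(p-1)h=2c(\theta+h)$. For $\mu=c\kappa_0/4$, the second inequality in \eqref{eq:cacc} reads $\kappa_0>4c(\theta+h)^2=Q(\theta,h)$.

If $h_0>\frac{n-3}2\theta$, then $n\geqslant5$. Take $p=1$, and use Lemma \ref{lem:bottom} with $r=\theta/(\theta+h_0)$. The second inequality in \eqref{eq:cacc} reads $\kappa_0/4>(s+t)\theta^2-th_0^2$. Evaluating \eqref{eq:square} at $\omega=\theta v$ and $U=-(\theta+h_0)v$, with $|v|=1$, shows that the right side is $Q(\theta,h_0)/4$.

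\emph{Step 2.} Suppose that $\lambda\in\Omega$ and $R_\lambda\in\cM_0$. We show that $\|R_\lambda\|_{1,K}\leqslant C$, with $C$ uniform for $\lambda$ in compact subsets of $\Omega$.

Let $G(x,y)$ be the kernel of $R_\lambda$. Off the diagonal it solves the elliptic equation $(\wD_x^2+\wD_y^2-2\lambda^2)G=0$. Let $F$ be a compact set containing the support of $\chi$, and let $F'$ be a compact neighborhood of $F$. For all but finitely many $\gamma$, interior estimates bound $\sup_{\gamma F\times F}|G|$ by a constant times either of
\[
\|1_{\gamma F'}R_\lambda1_{F'}\|,\qquad\iint_{\gamma F'\times F'}|G| .
\]
They also give $|G(x,y)|\leqslant C\|R_\lambda\|$ for $d(x,y)\geqslant1$.

Fix $y$ and a unit spinor $\sigma$ at $y$. Put $\psi=G(\cdot,y)\sigma$ and $\rho=d(\cdot,y)$. The spinor $\psi$ vanishes outside the component of $y$. Since $R_\lambda\in\cM_0$, it is bounded and integrable on $\{\rho\geqslant1\}$, so it lies in $L^p$ there. By cutting off at infinity, \eqref{eq:cacc} extends to bounded Lipschitz functions $\eta$ supported in $\{\rho\geqslant1\}$.

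Choose $\beta>\theta+(1-1/p)h$ with $p^2\beta^2<4\mu$. Take $\eta=\phi(\rho)e^{p\beta\min(\rho,N)/2}$, where $\phi$ increases from $0$ to $1$ on $[1,2]$. Then
\[
\Big(\mu-\frac{p^2\beta^2}4\Big)\int_{\rho\geqslant2}\eta^2|\psi|^p\leqslant\int_{1\leqslant\rho\leqslant2}|\nabla\eta|^2|\psi|^p\leqslant C .
\]
Letting $N\to\infty$ bounds $\int_{\rho\geqslant2}e^{p\beta\rho}|\psi|^p$. H\"older's inequality and the definition of $h$ now give $\int_{\rho\geqslant2}e^{\theta\rho}|\psi|\leqslant C$. Integrate this over $y\in F'$, and use \eqref{eq:length} and the interior estimates. This bounds the sum defining $\|R_\lambda\|_{1,K}$, apart from finitely many terms, each of which is at most $C\|R_\lambda\|$.

\emph{Step 3.} The set of $\lambda\in\Omega$ with $R_\lambda\in\cM_0$ is nonempty by \eqref{eq:wave}. It is open in $\Omega$ by the Neumann series. It is closed because, by Step 2, the radius of convergence of that series is locally bounded below. Since $\Omega$ is connected, this set is all of $\Omega$, and Step 2 finishes the proof.
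\end{proof}

\subsection{Functional calculus and the vanishing theorem}
An \emph{$\epsilon$-splitting} of a function $T$ of $\wD$ is a decomposition $T=T'+T''$ into functions of $\wD$, where $T'$ has propagation at most $\epsilon$ and $T''\in\cR_K$. The first lemma needs no curvature assumption.

\begin{lemma}\label{lem:strip}
Let $g$ be holomorphic near the strip $|\Im z|\leqslant1$, with $|g^{(j)}(z)|\leqslant C_j(1+|z|)^{q-j}$ on it for all $j$. For $\epsilon>0$ and $S\geqslant S_0$, the operator $g(\wD/S)$ has an $\epsilon$-splitting with $\|\wD^jT''\|_{1,K}\leqslant Ce^{-\epsilon S/4}$. The constant $C$ is independent of $S$, and is bounded linearly by finitely many of the $C_j$.
\end{lemma}
\begin{proof}
Integrating by parts and shifting the contour gives $|\hat g^{(j)}(\xi)|\leqslant C|\xi|^{-N}e^{-|\xi|}$ for $\xi\neq0$ and large $N$. Let $\phi\in C_c^\infty(-\epsilon,\epsilon)$ equal $1$ on $[-\epsilon/2,\epsilon/2]$, and put
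\[
T''=\frac1{2\pi}\int(1-\phi(\xi))\,S\hat g(S\xi)\,e^{i\xi\wD}d\xi .
\]
Then $g(\wD/S)-T''$ has propagation at most $\epsilon$. The estimate follows from \eqref{eq:wave} after $j$ integrations by parts.
\end{proof}

Let $\sigma_K$ be the set of $\lambda$ for which $\wD-\lambda$ has no inverse in $\cM_K$. It is closed and lies in a horizontal strip. Assume that $\inf\kappa>\Lambda(K/\tau)$. By Proposition \ref{prop:res}, $\sigma_K$ is contained in a set
\[
\cU'=\{z:|\Re z|>\delta',\ |\Im z|<c'|\Re z|\},\qquad\delta',c'>0 .
\]
If $\inf\kappa>\Lambda^G(K/\tau)$, we can take $c'<1$. Let $\cU$ be the set of the same form with parameters $0<\delta<\delta'$ and $c>c'$, where $c<1$ in the second case.

\begin{lemma}\label{lem:calc}
For $\epsilon>0$ and $f\in H^\infty(\cU)$, the operator $f(\wD)$ has an $\epsilon$-splitting with $\|T'\|_{1,K}+\|T''\|_{\tr,K}\leqslant C_\epsilon\|f\|_\infty$.
\end{lemma}
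\begin{proof}
Let $\mathcal C$ be the compact part of $\partial\cU'$ on which $|\Im\zeta|\leqslant S_0+2$. Put
\[
f_1(z)=\frac1{2\pi i}\int_{\mathcal C}\frac{f(\zeta)}{\zeta-z}\,d\zeta,\qquad f_2=f1_{\cU'}-f_1 .
\]
The jumps across $\mathcal C$ cancel, so $f_2$ extends holomorphically to $|\Im z|<S_0+2$. Cauchy's estimates, in discs of radius comparable to $|z|$ when $z$ is large, give $|f_2^{(j)}(z)|\leqslant C_j\|f\|_\infty(1+|z|)^{-j}$ on $|\Im z|\leqslant S_0$. So Lemma \ref{lem:strip} splits $f_2(\wD)$.

It remains to split $R_\zeta$ continuously for $\zeta\in\mathcal C$. Choose $\phi\in C_c^\infty(-\epsilon,\epsilon)$ with $\int\phi=1$, and let $g_\zeta(x)=\int\phi(\xi)e^{i\xi(x-\zeta)}d\xi$. Each $\wD^jg_\zeta(\wD)$ is bounded and has finite propagation, so $g_\zeta(\wD)R_\zeta\in\cR_K$. The remainder
\[
(1-g_\zeta(\wD))R_\zeta=-i\int\phi(\xi)\int_0^\xi e^{i\xi'(\wD-\zeta)}d\xi'\,d\xi
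\]
has propagation at most $\epsilon$. Finally, $\|T'\|_{1,K}\leqslant C\|T'\|\leqslant C(\|f\|_\infty+\|T''\|)$, since only boundedly many blocks of $T'$ are nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
The resolvent bounds are Proposition \ref{prop:res}. Lemma \ref{lem:calc}, applied to $\sgn(\Re z)$, gives $\sgn(\wD)\in\cM_K$.

Let $F$ be a normalizing function whose Fourier transform has compact support. By definition \cite[Section 2.2]{WXY}, the index is the image of the symmetry $F(\wD)\in\cM_K/\mathcal B_K$ under the boundary map in $K$-theory. The difference $F(\wD)-\sgn(\wD)$ is locally compact and lies in $\cM_K$, hence in $\mathcal B_K$. So this symmetry lifts to the symmetry $\sgn(\wD)\in\cM_K$, which is odd for the grading when $n$ is even. Thus the index vanishes.
\end{proof}

\section{An $l^1$-Atiyah--Patodi--Singer higher index formula}\label{sec:aps}

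Let $\varphi$ be a delocalized cyclic $2m$-cocycle with $|\varphi|\leqslant Ce^{K\sum\ell(\gamma_i)}$. Since $\Lambda$ and $\Lambda^G$ are continuous, the hypotheses of Theorem \ref{thm:aps} persist when $K_\varphi$ is replaced by a slightly larger $K$.

\subsection{Delocalized cocycles on pseudolocal operators}
Let $\mathcal H$ be a finite direct sum of Sobolev spaces of sections over $\wM$ or $\wX$. Choose a function $\chi$ on each summand, smooth unless the summand is an $L^2$-space. Define $\cM_K$ and $\cS_K$ on $\mathcal H$ as before.

Let $\Psi_K$ be the set of operators $T$ which, for every $\epsilon>0$, can be written as $T'+T''$, with $T'$ bounded, invariant and of propagation at most $\epsilon$, and with $T''\in\cS_K$. This is a subalgebra of $\cM_K$ containing $\cS_K$ as an ideal. For $T_0,\dots,T_j\in\Psi_K$ and $\gamma_0\cdots\gamma_j\neq e$, define
\[
\tr_{\gamma_0,\dots,\gamma_j}(T_0,\dots,T_j)=\tr\big(T_{0,\gamma_0}\cdots T_{j,\gamma_j}-T'_{0,\gamma_0}\cdots T'_{j,\gamma_j}\big).
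\]
Here $(j+2)\epsilon$ must be smaller than the least displacement of a nontrivial deck transformation. We put
\[
\Phi(T_0,\dots,T_{2m})=\sum\varphi(\gamma_0,\dots,\gamma_{2m})\tr_{\gamma_0,\dots,\gamma_{2m}}(T_0,\dots,T_{2m}).
\]

\begin{lemma}\label{lem:cocycle}
These traces do not depend on the decompositions. The functional $\Phi$ is a cyclic cocycle on $\Psi_K$ which restricts to $\varphi\#\tr$ on $\cS_K$. The sum of the absolute values of its terms is at most
\begin{equation}\label{eq:Phibound}
C\sum_j\|T_j''\|_{\tr,K}\prod_{i\neq j}\big(\|T'_i\|_{1,K}+\|T''_i\|_{\tr,K}\big).
\end{equation}
\end{lemma}
\begin{proof}
The difference of products is a telescoping sum, each of whose terms contains a factor $T''_i$. This proves \eqref{eq:Phibound}.

Suppose that $T_0,\dots,T_j$ have propagation at most $\epsilon$ and that one of them lies in $\cS_K$. Then $T_{0,\gamma_0}\cdots T_{j,\gamma_j}=B\gamma$, where $\gamma=\gamma_0\cdots\gamma_j\neq e$ and $B$ is compactly supported, of trace class, and of propagation at most $(j+1)\epsilon$. For a fine smooth partition $\sum\phi_i^2=1$, we get $\tr(B\gamma)=\sum\tr(\phi_iB\gamma\phi_i)=0$. Two choices of $T'$ differ by an element of $\cS_K$ of small propagation, so telescoping proves independence. On $\cS_K$ we may take $T'=0$.

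The functional $\varphi\#\tr$ is cyclic and closed on chains with at least one entry in $\cS_K$, and $\Phi$ is its value on $\bigotimes T_i-\bigotimes T_i'$. Since $T'_iT'_{i+1}$ is a valid choice of $(T_iT_{i+1})'$, the functional $\Phi$ is cyclic and closed.
\end{proof}

The traces in \eqref{eq:eta} are understood in this sense. For the Gaussian form all entries lie in $\cS_K$, so they are ordinary traces. By Connes' pairing \cite{Co}, the formula $\ch_\Phi(e)=\frac{(2m)!}{m!}\Phi(e,\dots,e)$ defines a homomorphism on $K_0(\Psi_K)$.

\subsection{Higher eta invariants}
Let $P=\frac12(1+\sgn\wD)$ on $L^2$-spinors over $\wX$. By Lemma \ref{lem:calc}, $P\in\Psi_K$. Its class plays the role of the $l^1$-higher rho invariant. The next result does not require $X$ to bound.

\begin{proposition}\label{prop:eta}
If $\inf\kappa>\Lambda(K/\tau)$, then $\eta^C_\varphi(\wD)$ converges absolutely and equals $2\ch_\Phi(P)$. If $\inf\kappa>\Lambda^G(K/\tau)$, the same holds for $\eta^G_\varphi(\wD)$.
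\end{proposition}
\begin{proof}
By Lemmas \ref{lem:calc} and \ref{lem:cocycle}, $\Phi$ pulls back to a bounded cyclic cocycle on the Banach algebra $H^\infty(\cU)$. Let $f$ be $f^C$ or $f^G$, and put $a_t(z)=f(tz)$. This is a smooth path in $H^\infty(\cU)$; for $f^G$ we use $c<1$.

As $t\to\infty$, we have $\|\dot a_t\|_\infty=O(t^{-2})$, and $a_t$ converges to the indicator function $a_\infty$ of $\Re z>0$. For $t\to0$, note that $f$, $zf'$ and $e^{\pm2\pi i\sigma f}$, with $0\leqslant\sigma\leqslant1$, satisfy uniform symbol estimates of order $0$ on $|\Im z|\leqslant\frac12$. Apply Lemma \ref{lem:strip} with $S=1/(2t)$. Then \eqref{eq:Phibound} shows that the integrand of \eqref{eq:eta} is $O(t^{-1}e^{-\epsilon/(8t)})$. This proves absolute convergence.

Adjoin a new unit to $H^\infty(\cU)$, and extend $\Phi$ by zero on it. For a smooth family $u$ of invertible elements with scalar part $1$, write $d'$ for the differential in the parameters. The one-form
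\[
\omega=\Phi\big(d'u\,u^{-1},u-1,u^{-1}-1,\dots,u-1,u^{-1}-1\big)
\]
is closed. To see this, let $\int$ be the closed graded trace defined by $\Phi$, and let $\varpi=((d+d')u)u^{-1}$. Then $d'\int\varpi^{2m+1}=\int\varpi^{2m+2}=0$, and $\int\varpi^{2m+1}=(-1)^m(2m+1)\omega$.

Stokes' theorem for $u=e^{2\pi i\sigma a_t}$ on $[t_0,t_1]\times[0,1]$ shows that the integral in \eqref{eq:eta} over $[t_0,t_1]$ equals $N(a_{t_1})-N(a_{t_0})$, where
\[
N(a)=2\pi i\int_0^1\Phi\big(a,e^{2\pi i\sigma a}-1,e^{-2\pi i\sigma a}-1,\dots\big)\,d\sigma .
\]
By Lemma \ref{lem:strip} and \eqref{eq:Phibound}, $N(a_t)\to0$ as $t\to0$. Since $a_\infty$ is idempotent,
\[
N(a_\infty)=2\pi i\,\Phi(P,\dots,P)\int_0^1|e^{2\pi i\sigma}-1|^{2m}d\sigma=2\pi i\binom{2m}m\Phi(P,\dots,P).
\]
Multiplying by $m!/(\pi i)$ gives $2\ch_\Phi(P)$.
\end{proof}

\subsection{The higher index on manifolds with boundary}\label{sec:index}
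On the collar we write $\wD^+=\partial_r+\wD_\partial$, where $r$ is the inward normal coordinate. Let $P$ be the positive spectral projection of $\wD_\partial$, and let $\res$ denote restriction to the boundary. The Atiyah--Patodi--Singer problem is
\[
\mathbf T=(\wD^+,P\res)\colon H^1(\wM)\longrightarrow L^2(\wM)\oplus PH^{1/2}(\wX).
\]
We use the known fact that, for invertible $\wD_\partial$, its index in $K_0(C^*_r(\Gamma))$ equals the index $\ind^\Gamma(D)$ on the manifold with a cylindrical end \cite{LP,PS}.

\begin{proof}[Proof of Theorem \ref{thm:aps}]
Assume that $\inf\kappa>\Lambda(K/\tau)$. Take
\[
\mathcal H=H^1(\wM)\oplus L^2(\wM)\oplus H^{1/2}(\wX)\oplus L^2(\wX),
\]
and write $\equiv$ for equality modulo $\cS_K$. By Lemma \ref{lem:calc}, $P$ lies in $\Psi_K$ on both boundary summands. Let $e_0$ be the identity of $H^1(\wM)$, and let $e_1$ be the sum of the identity of $L^2(\wM)$ and the projection $P$ on $H^{1/2}(\wX)$. Then $\mathbf T\in e_1\Psi_Ke_0$.

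We build a parametrix by the Calder\'on construction \cite{BW}. Let $E$ be an invariant pseudodifferential parametrix of $\wD^+$ with small propagation, on the manifold with the cylinder attached. We let it act on $L^2(\wM)$ by extension by zero and restriction. Put $\cK g=E(g\otimes\delta_{r=0})|_{\wM}$ and $\mathsf C=\res\cK$. Applying $E$ to the derivative of a section extended by zero gives the first of the relations
\begin{equation}\label{eq:green}
E\wD^++\cK\res\equiv1,\qquad\wD^+E\equiv1,\qquad\wD^+\cK\equiv0 .
\end{equation}
All three errors have smooth kernels and finite propagation. The first relation shows that $\cK\colon H^{1/2}(\wX)\to H^1(\wM)$ is bounded. Truncating the kernel of $E$ shows that $E,\cK\in\Psi_K$. Composing the first relation with $\cK$, and with $E$, gives
\begin{equation}\label{eq:green2}
\cK\mathsf C\equiv\cK,\qquad\mathsf C\res E\equiv0 .
\end{equation}

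Near $r=0$, the operator $E$ differs by a smooth kernel from the exact inverse of $\partial_r+\wD_\partial$ on $\wX\times\R$. That inverse sends $g\otimes\delta_{r=0}$ to $e^{-r\wD_\partial}Pg$ for $r>0$. Hence $\mathsf C-P$ has a smooth kernel. If $P=P'+P''$ is an $\epsilon$-splitting, then $\mathsf C-P'$ has a smooth kernel and finite propagation. Therefore $\mathsf C\equiv P$.

Define $\mathbf Q(f,g)=Ef+\cK Pg$. By \eqref{eq:green} and \eqref{eq:green2}, $\mathbf Q\mathbf T\equiv e_0$ and $\mathbf T\mathbf Q\equiv e_1$. So $\mathbf T$ has an index in $K_0(\cS_K)$, whose image in $K_0(\Psi_K)$ is $[e_0]-[e_1]$. We define $\ind^\Gamma_{1,K}(D)\in K_0(l^1_K(\Gamma))$ to be the image of this index under $T\mapsto\sum T_\gamma\otimes\gamma$. The same parametrix computes the index of $\mathbf T$ over $C^*_r(\Gamma)$. This proves (1).

Idempotents of propagation zero pair trivially with $\Phi$. So Lemma \ref{lem:cocycle} gives
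\[
\ch_\varphi\big(\ind^\Gamma_{1,K}(D)\big)=\ch_\Phi(e_0)-\ch_\Phi(e_1)=-\ch_\Phi\big(P|_{H^{1/2}}\big).
\]
By Lemma \ref{lem:strip}, the isomorphism $(4+\wD_\partial^2/S_0^2)^{1/4}\colon H^{1/2}(\wX)\to L^2(\wX)$ and its inverse lie in $\Psi_K$. They commute with $P$, so the two copies of $P$ have the same class in $K_0(\Psi_K)$. Parts (2) and (3) now follow from Proposition \ref{prop:eta}.
\end{proof}

\section{Optimality of the scalar curvature bound}\label{sec:sharp}

\subsection{The model manifolds}
Write points of $\R^n$ as $x=(x',x'')\in\R^k\times\R^{n-k}$. We identify $\HH^{k+1}\times S^{n-k-1}$ with $\{x''\neq0\}$, carrying the metric $g_0=|x''|^{-2}|dx|^2$. Its scalar curvature is
\[
(n-1)(n-2k-2)=Q(\theta_k,k).
\]
For a cocompact group of isometries $\Gamma$ we take $\ell(\gamma)=d_{\HH}(o,\gamma o)$, where $o\in\HH^{k+1}$. Then $\tau=1$ and $h=2\sqrt{\lambda_0}=k$, so $\kappa=\Lambda(\theta_k)$. Also $\sum_\gamma e^{-k\ell(\gamma)}=\infty$.

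The sphere has dimension at least two, so $\wD$ is invertible. Let $g=e^{2w}|dx|^2$ be $g_0$, or $g_0$ times a conformal factor that is bounded above and below. By conformal covariance, the kernel of $\wD^{-1}$ is
\begin{equation}\label{eq:G}
G(x,z)=-e^{-\frac{n-1}2(w(x)+w(z))}\frac{(x-z)\,\cdot}{\mathrm{vol}(S^{n-1})|x-z|^n}.
\end{equation}
Indeed, this is a fundamental solution, and we have
\begin{equation}\label{eq:dist}
|x-z|^2=|x''||z''|\,\mathfrak d(x,z),\qquad\mathfrak d=2\cosh d_{\HH}-2\cos d_S .
\end{equation}
So $|G|$ is comparable to $e^{-(n-1)d_{\HH}/2}$ at infinity, where it is square integrable.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Let $X$ be any closed spin quotient, such as the product of the sphere with a closed spin hyperbolic manifold, or with a circle if $k=0$. If $\|\wD^{-1}\|_{1,\theta_k}$ were finite, the interior estimates used in Proposition \ref{prop:res} would give $\sum e^{(\theta_k-\frac{n-1}2)\ell(\gamma)}<\infty$. This is false, because $\theta_k-\frac{n-1}2=-k$.
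\end{proof}

The eta integrand of a product with a round sphere vanishes by symmetry. To make it diverge we twist the sphere and perturb the metric. From now on $n$ is odd and $k\leqslant\frac{n-3}2$, so that $\kappa>0$.

We first choose the group. For $k=0$, let $\Gamma'$ be trivial and let $a$ be a translation of $\HH^1$. For $k\geqslant1$, let $\Delta$ be the preimage in $\mathrm{Pin}(k+1,1)$ of the cocompact lattice of isometries of $\HH^{k+1}$ defined by the form $x_1^2+\dots+x_{k+1}^2-\sqrt2x_0^2$ over $\mathbb Z[\sqrt2]$. Choose $a\in\Delta$ of infinite order with $\det a=(-1)^k$.

By \cite{BHW}, this arithmetic lattice has a subgroup of finite index that virtually retracts onto each of its geometrically finite subgroups, in particular onto each cyclic one. Combining this with Selberg's lemma gives a torsion-free normal subgroup $\Delta_0\subset\Delta\cap\mathrm{Spin}(k+1,1)$ of finite index in $\Delta$, and a homomorphism $\Delta_0\to\mathbb Z$ that is nonzero on $\Delta_0\cap\langle a\rangle$. Summing its finitely many conjugates under $a$, we may assume that it is $a$-invariant. Let $\Gamma'$ be its kernel.

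In both cases $\Gamma=\Gamma'\rtimes\langle a\rangle$ is torsion-free and cocompact on $\HH^{k+1}$. Define $\nu\colon\Gamma\to\{\pm1\}$ by $\nu(\Gamma')=1$ and $\nu(a)=-1$. Let $\gamma$ act on $S^{n-k-1}\subset\R^{n-k-1}\oplus\R$ by $\nu(\gamma)I\oplus1$.

The resulting action on $\HH^{k+1}\times S^{n-k-1}$ lifts to $\mathrm{Spin}(n+1,1)$. To see this, multiply $a$ by the Clifford product of an orthonormal basis of $\R^{n-k-1}$. That product commutes with $\Gamma'$ and has the same parity as $a$. The quotient $X$ is therefore spin. It bounds the associated disc bundle, which is spin and has fundamental group $\Gamma$.

The last coordinate $y=x_n/|x''|$ on the sphere is $\Gamma$-invariant. We put
\[
g_\delta=(1+\delta y)^2g_0,
\]
and fix $\delta>0$ so small that $g_\delta$ has positive scalar curvature.

\subsection{Divergence of the eta invariant}
Let $\wD$ now be the Dirac operator of $g_\delta$. Let $L(\gamma)\leqslant\ell(\gamma)$ be the translation length of $\gamma$ on $\HH^{k+1}$. For $T\in\Psi_0$, let $\Tr T$ be the function on nontrivial conjugacy classes $\mathfrak c$ given by $\sum_{\gamma\in\mathfrak c}\tr_\gamma(T)$. For such functions put $\|\mathbf v\|_K=\sum_{\mathfrak c}e^{KL(\mathfrak c)}|\mathbf v(\mathfrak c)|$. We take $\chi$ to be the characteristic function of a fundamental domain of the form $F\times S^{n-k-1}$.

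\begin{lemma}\label{lem:orbital}
We have $\|\Tr\wD^{-1}\|_{\theta_k}=\infty$.
\end{lemma}
\begin{proof}
Fix $\gamma\neq e$. After an isometry of $\HH^{k+1}$, it acts by $x\mapsto\varrho Ax$. Here $|\log\varrho|=L(\gamma)$, and $A=A_\gamma\oplus\nu(\gamma)I\oplus1\in SO(n)$ with $A_\gamma\in O(k)$. On spinors it acts by a lift $\widetilde A$, which lies in the even Clifford algebra of $\R^{n-1}$.

Among the odd Clifford monomials, only $e_1\cdots e_n$ has nonzero trace. Hence
\[
\tr(v\cdot\widetilde A)=v_n\tr(e_n\cdot\widetilde A),\qquad|\tr(e_n\cdot\widetilde A)|^2=|\det(1-A|_{\R^{n-1}})| .
\]
We have $(x-\gamma x)_n=(1-\varrho)x_n$ and $e^{w(\gamma x)}=\varrho^{-1}e^{w(x)}$. So \eqref{eq:G} and \eqref{eq:dist} give
\[
\tr\big(G(x,\gamma x)\gamma\big)\,dv_{g_\delta}=C_\gamma\frac{y(1+\delta y)}{\mathfrak d(x,\gamma x)^{n/2}}\,dv_{g_0},
\]
where $C_\gamma=\pm(\varrho^{1/2}-\varrho^{-1/2})\tr(e_n\cdot\widetilde A)/\mathrm{vol}(S^{n-1})$. By $\Gamma$-invariance of this identity, $C_\gamma$ depends only on the conjugacy class. Since $\mathfrak d(x,\gamma x)$ is even in $y$,
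\[
\tr_\gamma(\wD^{-1})=C_\gamma\,\delta\int_{F\times S^{n-k-1}}y^2\,\mathfrak d(x,\gamma x)^{-n/2}\,dv_{g_0}.
\]
In particular there is no cancellation within a conjugacy class.

Let $q(\gamma)=|\det(1-\gamma)|$, computed on $\R^{k+1,1}$. Thus
\[
q(\gamma)=4\sinh^2(L(\gamma)/2)\,|\det(1-A_\gamma)|\leqslant2^ke^{L(\gamma)} .
\]
If $\nu(\gamma)=-1$, then $|C_\gamma|$ is a fixed positive multiple of $q(\gamma)^{1/2}$. Therefore
\begin{equation}\label{eq:lower}
\|\Tr\wD^{-1}\|_{\theta_k}\geqslant c\sum_{\nu(\gamma)=-1}e^{\theta_kL(\gamma)}q(\gamma)^{1/2}e^{-n\ell(\gamma)/2}.
\end{equation}

The functions $b\mapsto\det(1-\gamma b)$ on $SO_0(k+1,1)$ lie in a fixed finite-dimensional space of polynomials. By the Borel density theorem, $\ker\nu$ is Zariski dense in this group. So there is a finite set $\Xi\subset\ker\nu$ such that
\[
\max_{b\in\Xi}q(\gamma b)\geqslant c\max_{b\in SO(k+1)}q(\gamma b)\qquad\text{for all }\gamma,
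\]
where $SO(k+1)$ is the stabilizer of $o$. For $k=0$ we simply take $\Xi=\{e\}$.

Suppose that $\nu(\gamma)=-1$, so that $\det\gamma=(-1)^k$. For some $b\in SO(k+1)$, the element $\gamma b$ is the translation along the geodesic from $o$ to $\gamma o$, composed with $-I$ on the normal space. For this $b$ we have $q(\gamma b)=2^{k+2}\sinh^2(\ell(\gamma)/2)$.

Consequently, whenever $\nu(\gamma)=-1$, some $\gamma'\in\gamma\Xi$ satisfies $q(\gamma')\geqslant ce^{\ell(\gamma')}$. This forces $L(\gamma')\geqslant\ell(\gamma')-C$. The term of $\gamma'$ in \eqref{eq:lower} is then at least $ce^{-k\ell(\gamma)}$. Each $\gamma'$ arises from at most $\#\Xi$ elements $\gamma$, so the series diverges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Since $\kappa>0=\Lambda^G(0)$, Lemma \ref{lem:calc} applies with weight $0$ and $c<1$. So $f\mapsto\Tr f(\wD)$ is bounded from $H^\infty(\cU)$ to the norm $\|\cdot\|_0$. Put
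\[
\mathbf a(t)=\tfrac2\pi\Tr\arctan(t\wD),\qquad\mathbf e(t)=\Tr\erf(t\wD).
\]
For a delocalized class function $\varphi$, the integrals \eqref{eq:eta} over $[0,t]$ are the pairings of $\varphi$ with $\mathbf a(t)$ and with $\mathbf e(t)$. Fix $K>\theta_k$.

We claim that $\sup_t\|\mathbf a(t)\|_K=\infty$. Suppose not. By Fatou's lemma, the function
\[
\mathbf b(s)=\mathbf a(\infty)-\mathbf a(1/s)=\tfrac2\pi\Tr\arctan(s\wD^{-1})
\]
is bounded in $\|\cdot\|_K$ for $s>0$. In the norm $\|\cdot\|_0$ it is analytic near $s=0$, with $\mathbf b(0)=0$ and $\mathbf b'(0)=\frac2\pi\Tr\wD^{-1}$. For each $N$, Taylor's formula gives constants $c_1,\dots,c_N$ with
\[
\Big\|\mathbf b'(0)-s^{-1}\sum_{j=1}^Nc_j\mathbf b(js)\Big\|_0\leqslant Cs^N
\]
for small $s>0$. Restrict to the classes with $r\leqslant L<r+1$, and take $s=e^{-Kr/(N+1)}$. For large $r$, the sum of $|\mathbf b'(0)|$ over these classes is at most
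\[
C(s^{-1}e^{-Kr}+s^N)=2Ce^{-KNr/(N+1)} .
\]
For large $N$ this gives $\|\mathbf b'(0)\|_{\theta_k}<\infty$, contradicting Lemma \ref{lem:orbital}. The claim follows.

Let $\varphi(\gamma)=e^{KL(\gamma)}$ for $\gamma\neq e$, and $\varphi(e)=0$. Absolute convergence of $\eta^C_\varphi$ would bound $\|\mathbf a(t)\|_K$ uniformly in $t$. So it fails.

For the Gaussian form we use the identity
\[
\frac2\pi\arctan z=\frac2{\sqrt\pi}\int_0^\infty\erf(rz)e^{-r^2}dr .
\]
It expresses $\mathbf a(t)$ as an average of values of $\mathbf e$, so $\sup_t\|\mathbf e(t)\|_K=\infty$. Since $\erf$ satisfies symbol estimates on every horizontal strip, Lemma \ref{lem:strip} shows that $\|\mathbf e(t)\|_K$ is bounded on bounded intervals. By the uniform boundedness principle, there is a delocalized class function $\varphi$ with $|\varphi|\leqslant e^{KL}$ whose pairing with $\mathbf e(t)$ is unbounded as $t\to\infty$. For this cocycle $K_\varphi\leqslant K$, and $\eta^G_\varphi$ diverges.
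\end{proof}

As $\delta\to0$, the quantities $\inf\kappa$, $\tau$, $h$ and $\lambda_0$ of $g_\delta$ converge to those of $g_0$. So the threshold $\Lambda$ is approached by metrics with divergent eta invariants.

Finally, let $|\cdot|_R$ be the word length for the generating set $\{\ell\leqslant R\}$. Then $\ell/R\leqslant|\cdot|_R\leqslant\ell/(R-C)+1$, with $C$ independent of $R$. Replacing $\ell$ by $|\cdot|_R$ multiplies $K_\varphi/\tau$ by at most $R/(R-C)$. The constant $n-1$ is therefore optimal for word lengths as well.

\end{document}
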